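\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newenvironment{proof}[1][Proof]{\trivlist\item[]\emph{#1}: }{\hfill$\Box$\endtrivlist}

\newcommand{\spred}{\mathtt{pred}}
\newcommand{\parent}{\mathtt{parent}}
\newcommand{\ptr}{\mathtt{ptr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{Searching in Dynamic Catalogs on a Tree: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let every node $v$ of a rooted tree of poly-logarithmic degree hold a dynamic
catalog $C(v)$. Nekrich (2010) showed how to find the predecessor of $x$ in
$\cup_{v\in\pi}C(v)$, for a node-to-root path $\pi$, in $O(t(n)+|\pi|)$ time
with $O(\log^{\eps}n)$ update time, or in $O(t(n)+|\pi|\log\log\log n)$ time
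with $O(\log\log n)$ update time. Here $t(n)$ is the cost of searching a
single catalog.

We give a simpler proof of these bounds and of the whole trade-off between
them. The data structure is deterministic and takes linear space. It does not
invoke dynamic fractional cascading, list labeling, or dynamic range
reporting. Apart from the search that defines $t(n)$, its only black box is
constant-time search in sets of poly-logarithmic size. The reporting variant
of the theorem follows from the same construction.
\end{abstract}

\section{Introduction}
Many geometric data structures attach an ordered set, or \emph{catalog}, $C(v)$
to each node $v$ of a rooted tree $T$, and answer a query by looking up one
value in all catalogs along a path. Often only the best of the results is
needed. A \emph{multiple catalog searching} query~\cite{N10} consists of a key
$x$ and a path $\pi$ from some node to the root. Its answer is
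$\spred(x,\cup_{v\in\pi}C(v))$, where $\spred(x,S)=\max\{e\in S: e\le x\}$.
The tree is fixed, and the catalogs change by insertions and deletions. We
write $n$ for their total size, $d$ for the maximal degree of $T$, and $t(n)$
for the time of a search in a single catalog.

\head{Previous and Related Work.}
For bounded degree, the fractional cascading of Chazelle and
Guibas~\cite{CG86} locates $x$ in each static catalog on $\pi$ in total time
$O(t(n)+|\pi|)$. Constant time per node is still possible if there are only
insertions~\cite{IA87,MN90}. With both kinds of updates, Mehlhorn and
N\"aher~\cite{MN90} spend $O(\log\log n)$ time per node, and
Afshani~\cite{A21} proved that a pointer machine with poly-logarithmic update
time cannot achieve constant time per node.

Nekrich~\cite{N10} overcame the $\log\log n$ factor on the word RAM for
searches in the union of the catalogs. His proof applies dynamic fractional
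cascading from the root to the leaves, and then builds a second family of
catalogs from the leaves to the root. These catalogs are cut into blocks, each
with a word-packed B-tree. The blocks are numbered by a list labeling
algorithm~\cite{W92}, and the numbers are stored in a derandomized version of
the range reporting structure of Mortensen, Pagh, and
P\v{a}tra\c{s}cu~\cite{MPP05}. Atomic heaps~\cite{FW94} finish the search in
each node. Chan and Tsakalidis~\cite{CT18} later improved the update times in
the geometric applications of~\cite{N10}, but we know of no other proof of the
general theorem.

\head{Our Results.}
We give an elementary proof of the main theorem of~\cite{N10} (Theorem~1
there). For any $u=u(n)\ge\log\log n$ let
\[
 q=\log\,(2+\log_u\log n).
\]
If $d=\log^{O(1)}n$, our data structure answers queries in $O(t(n)+|\pi|q)$
time and performs updates in $O(u)$ amortized
time.\footnote{In~\cite{N10} this trade-off is written
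$2^{q}=O(\log_u\log n)$. The notation comes from~\cite{MPP05}, where it bounds
the query time attained with update time $u$, and we read it in that sense.
Neither proof gives points below the curve, such as constant time per node
with $u=\log\log n$.}
Of the tools listed above we keep only the search in small sets. Everything
else is proved here, using linked lists and one balanced binary tree per node.

As in~\cite{N10}, an update of $C(v)$ comes with a pointer to the position of
the key in an augmented catalog $AC(v)\supseteq C(v)$ that the data structure
maintains. Our $AC(v)$ also draws its keys from $v$ and its ancestors, although
it retains a few deleted keys. Without the pointer an update costs $O(t(n))$
more.

Several ideas are borrowed. The plan of shrinking an interval around $x$ and
asking one range query per node is Nekrich's. Our range query rounds depths in
a binary tree, as in~\cite{MPP05}, which builds on~\cite{ABR01}.
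Lemma~\ref{lem:climb} is a version of insertion-only
cascading~\cite{IA87,MN90}. We also use bucketing~\cite{W83}, relabeling of the
smaller half~\cite{HU73}, and partial and global rebuilding~\cite{O83}. Our
contribution is the pair of observations in Section~\ref{sec:idea}, which make
these basic techniques sufficient.

We work on a word RAM with word size $w\ge\log n$, and a key occupies one word.
A \emph{search structure} is any linear-space dynamic predecessor structure
with query time $t(n)=O(\log n)$ and poly-logarithmic amortized update time.
Our construction adds no randomization to it. A set of $m$ keys can be
maintained deterministically in $O(m)$ space so that insertions, deletions,
predecessor and successor queries take $O(1+\log m/\log w)$ time~\cite{PT14}.
For $m=\log^{O(1)}n$ this time is constant, and we speak of a \emph{small set}.
The atomic heaps used in~\cite{N10} would serve equally well.

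\section{Main Idea}
\label{sec:idea}
We divide the keys of every node into \emph{groups} of poly-logarithmic size
and copy the boundaries of the groups to the children. A query climbs $\pi$
and maintains an interval $[p,x]$ that contains the answer. Because of the
copies, this interval meets at most two groups of the next node. If we can
find one of them, or learn that the node has no key in $[p,x]$, then the rest
of the work in that node takes constant time. The difficulty is that groups
are both split and merged.

The first observation is that we can afford \emph{never to forget a boundary}.
Boundaries are created so rarely that we may keep all of them and spend
poly-logarithmic time and space on each. They cut the groups into \emph{cells},
which are split but never merged. It is then easy to pass from the cell of $x$
in a node to the cell of $x$ in its parent.

It remains to get from a cell to a group. A group may consist of very many
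cells, so we cannot keep a pointer in each of them. The second observation is
that \emph{any group that meets $[p,x]$ will do}, whether or not it has a key in
$[p,x]$. Thus we need much less than range reporting. We build a balanced tree
on the cells, and each non-empty cell writes the address of its group into a
few of its ancestors. The query looks at an ancestor where every key in $[p,x]$
would have left this address. An address left by a deleted key does no harm, so
addresses are never erased.

\section{Multiple Catalog Searching}
\label{sec:mcs}
{\bf Overview.}
Until the end of the proof, $n$ is a fixed and sufficiently large number, and
we consider $M\le 2n$ updates to initially empty catalogs. We may assume
$u\le\log n$, since $q=\Theta(1)$ for all $u\ge\log n$. Let $\tau\ge\log n$ be a
poly-logarithmic integer bound on the cost of an operation on a search
structure, and let
\[
 B=4d\,\tau\lceil\log n\rceil=\log^{O(1)}n .
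\]

In each node $v$ we partition the key space into intervals $[a,b)$ in two ways:
into \emph{groups} and into \emph{cells}. The finite endpoints of the groups are
called \emph{separators} and form the set $G(v)$. Those of the cells are called
\emph{pivots} and form the set $P(v)$. Both sets start empty. A pivot is never
removed, and $G(v)\subseteq P(v)$, so every cell lies inside one group. Each
partition is stored in a doubly linked list and in a search structure. Define
\[
 L(v)=C(v)\cup G(\parent(v)),\qquad AC(v)=L(v)\cup P(v)\cup\{-\infty\},
\]
with $L(v)=C(v)$ at the root. Every group keeps its keys of $L(v)$ in a small
set. The updates will maintain the following invariant.

\begin{property}\label{prop:size}
Every group of $v$ contains fewer than $6B$ keys of $L(v)$. It contains more
than $B$ of them unless it is the only group of $v$.
\end{property}

The augmented catalog $AC(v)$ is a sorted doubly linked list. Each entry records
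which of $C(v)$, $G(\parent(v))$ and $P(v)$ it belongs to, and points to its
cell. The \emph{position} of $x$ is the entry $\spred(x,AC(v))$. It lies in the
same cell as $x$, so the position gives us the cell of $x$. If the position is
not supplied, we find it in $O(t(n))$ time: it is the larger of the left end of
the cell of $x$ and the predecessor of $x$ in the small set of its group.

A separator need not belong to any catalog, since it may have been deleted.
Two keys of $L(v)$, however, always enclose a catalog element.

\begin{property}\label{prop:two}
If $e<e'$ are keys of $L(v)$, then $[e,e']$ contains an element of $C(v)$ or of
the catalog of an ancestor of $v$.
\end{property}
\begin{proof}
If $e$ or $e'$ is in $C(v)$, we are done. Otherwise both are separators of
$\parent(v)$, so $[e,e')$ contains a whole group of $\parent(v)$, and this is
not its only group. By Property~\ref{prop:size} the group contains two keys of
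$L(\parent(v))$. The claim follows by induction on the depth of $v$.
\end{proof}

A query uses two operations, which we implement after describing the search.

\begin{lemma}\label{lem:climb}
Given $x$ and its cell in $v$, we can find its cell in $\parent(v)$ in $O(1)$
time.
\end{lemma}

\begin{lemma}\label{lem:probe}
Given $p\le x$ and the cell of $x$ in $v$, we can in $O(q)$ time either find a
group of $v$ that meets $[p,x]$, or correctly report that
$L(v)\cap[p,x]=\emptyset$.
\end{lemma}

\head{Search Procedure.}
We set $p=-\infty$ and visit the nodes of $\pi$ from the lowest node $v_0$ to
the root. In each node $v$ we perform the following step.
\begin{quote}
Extract the two largest keys of $L(v)\cap[p,x]$, or all of them if there are
fewer than two. The extracted keys that belong to $C(v)$ become
\emph{candidates}. If two keys were extracted, set $p$ to the smaller one.
\end{quote}
We return the largest candidate. If there is none, $x$ has no predecessor.

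Every candidate is an element of $\cup_{v\in\pi}C(v)$ that does not exceed $x$.
Suppose that the answer $a$ exists, say $a\in C(v)$. By
Property~\ref{prop:two}, $p\le a$ at all times. After the step in $v$, the set
$L(v)\cap[p,x]$ consists exactly of the extracted keys. Hence $a$ is a
candidate, and the procedure is correct.

In $v_0$ we find the cell and the group of $x$ in $O(t(n))$ time. By
Property~\ref{prop:size}, the keys to be extracted lie in this group or in the
preceding one. Now suppose that the step in $v$ is complete. Then $(p,x]$
contains at most one key of $L(v)$, and therefore at most one separator of
$\parent(v)$. Thus $[p,x]$ meets at most two groups of $\parent(v)$. We move to
the parent by Lemma~\ref{lem:climb} and apply Lemma~\ref{lem:probe} there.
Either there is nothing to extract, or the keys to be extracted lie in the
returned group and its two neighbors, whose small sets yield them in $O(1)$
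time. The query takes $O(t(n)+|\pi|q)$ time in total.

\head{Cell Data Structure.}
Each cell $c$ of a non-root node $v$ has a small set $S(c)=P(\parent(v))\cap c$.
Each key in $S(c)$ points to the cell of the parent that begins at this key.
The cells of $v$ whose left ends lie in one and the same cell of the parent are
consecutive, and we call them a \emph{run}. They point to a common header, which
points to that cell of the parent.

\begin{proof}[Proof of Lemma~\ref{lem:climb}]
Let $c$ be the cell of $x$. If $\spred(x,S(c))$ exists, the required cell
begins there. Otherwise $x$ and the left end of $c$ lie in the same cell of the
parent, and the header of the run of $c$ points to it.
\end{proof}

To \emph{add a pivot} $y$ to $v$, we split the cell $c$ that contains $y$, and
the left part inherits the record of $c$. We divide $S(c)$, scan the $O(B)$
entries of $AC(v)$ in $c$ to insert $y$ and correct their pointers, and search
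for $y$ in $P(\parent(v))$. This search tells us whether the new cell joins the
run of a neighbor or forms a run of its own.

Next we search for $y$ in each child of $v$ and insert it into the set $S(c')$
of the cell $c'$ found there. The run of the child that pointed to $c$, if any,
must be divided at $y$. We walk from $y$ in both directions alternately until one
part of the run is exhausted, give that part a new header, and point the two
headers to the two parts of $c$. Finally, if $|S(c')|$ has reached $4d$, we
recursively add the $(2d+1)$-st key of $S(c')$ as a \emph{forced} pivot of the
child. Thus no set $S(c')$ ever has more than $4d$ keys.

\begin{lemma}\label{lem:pivots}
Adding $R$ unforced pivots causes at most $R$ forced pivots. The above work
takes $O(B)$ amortized time per pivot.
\end{lemma}
\begin{proof}
Consider $\sum_c\max(0,|S(c)|-2d)$, summed over the cells of all nodes.
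Splitting a cell never increases this sum, and a forced split decreases it by
$2d$. Passing a new pivot to the children increases it by at most $d$. So the
number $F$ of forced pivots satisfies $2dF\le d(R+F)$ at all times, and
$F\le R$.

Apart from the walks, a pivot costs $O(B+d\tau)=O(B)$. For the walks, consider
$\sum s\log s$, summed over the lengths $s$ of all runs. A new cell increases
this sum by $O(\log n)$. Dividing a run into parts of lengths $s_1\le s_2$ takes
$O(1+s_1)$ time and decreases the sum by at least $s_1$.
\end{proof}

\head{Data Structure $D(v)$.}
The cells of $v$, in order, are the leaves of a binary tree $D(v)$. We speak of
\emph{vertices} of $D(v)$, count a vertex among its own ancestors, and identify
it with the union of the cells below it. When a cell is split, its leaf is
replaced by a subtree with two leaves. If some vertex now has more than $2/3$ of
its leaves below one child, we rebuild the subtree of the highest such vertex
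with perfect balance. The height is therefore at most some $H=O(\log n)$. A
vertex that goes out of balance with $s$ leaves has seen $\Omega(s)$ splits
since it was built. Hence a split replaces one subtree, of amortized size
$O(\log n)$.

Each cell stores an array of its ancestors, indexed by depth. It also stores a
small set of their left ends, each with the deepest ancestor that has this left
end.

A vertex is \emph{cut} if it is not contained in one group, and it carries a
flag that says so. Leaves are uncut, and ancestors of cut vertices are cut. For
a cell $c$, let $b(c)$ be the depth of its highest uncut ancestor.

The interval of a group never changes. When groups are reorganized, the old
records are marked as retired and new ones are created. Each vertex $z$ has a
pointer $\ptr(z)$, initially null. \emph{Whenever we write $\ptr(z)$, we write
the current group that contains the left end of $z$.} We call $\ptr(z)$
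\emph{valid} if it points to a group that is not retired. Thus a valid pointer is
correct, and it stays valid until its group is retired.

Fix a power of two $\beta\ge2$, and let $r$ be the least integer with
$\beta^r>H$. We choose $\beta$ so that
\[
 \beta r=O(u)\qquad\text{and}\qquad \log(r+1)=O(q).
\]
If $u\ge(\log\log n)^2$, take $\beta=\Theta(\sqrt u)$; then
$r=O(\log_u\log n)=O(\sqrt u)$. Otherwise take $\beta=2$; then
$r=O(\log\log n)$ and $q=\Theta(\log\log\log n)$. For a depth $b$ define
\[
 A(b)=\bigcup_{i=0}^{r}\,\{\ell:\ \beta^i\text{ divides }\ell
 \text{ and } b\le\ell<b+\beta^{i+1}\}.
\]
This set has at most $\beta(r+1)=O(u)$ members. We maintain the following
invariant.

\begin{property}\label{prop:ptr}
The pointer $\ptr(z)$ is valid whenever\\
(i) $z$ is the root or a child of a cut vertex, or\\
(ii) $z$ is an ancestor of a cell $c$ that contains a key of $L(v)$, and the
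depth of $z$ is in $A(b(c))$.
\end{property}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Let $c$ be the cell of $x$. One query to a small set gives the deepest ancestor
$z$ of $c$ whose left end is at most $p$. Then $[p,x]\subseteq z$. If $z$ is cut,
it is not a leaf, and its child towards $c$ has its left end in $(p,x]$. By (i)
the pointer of this child is valid, and we return its group.

Suppose that $z$ is uncut and has depth $j$. Let
$j_i=\beta^i\lfloor j/\beta^i\rfloor$, so that $j=j_0\ge j_1\ge\dots\ge j_r=0$.
By binary search on $i$, in $O(q)$ time, we find the largest $i\le r$ such that
the ancestor $z'$ of $c$ at depth $j_i$ is uncut. If $\ptr(z')$ is valid, its
group contains $z'\supseteq[p,x]$, and we return it. Otherwise we report that
$L(v)\cap[p,x]=\emptyset$.

To justify this report, suppose that a key of $L(v)\cap[p,x]$ lies in a cell
$c'$, and let $b=b(c')$. Since $c'$ lies below the uncut vertex $z$, the number
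$b$ is the depth of the highest uncut ancestor of $z$. So $b\le j_i$. If $i=r$,
then $j_i=b=0$. If $i<r$, then $j_{i+1}<b$ by the choice of $i$, and
\[
 b\le j_i<j_{i+1}+\beta^{i+1}<b+\beta^{i+1}.
\]
In both cases $j_i\in A(b)$, so $\ptr(z')$ is valid by (ii).
\end{proof}

Two operations maintain the flags and Property~\ref{prop:ptr}. To
\emph{refresh} a vertex, we search for the group of its left end and set its
pointer and its flag. This takes $O(\tau)$ time. To \emph{announce} a cell $c$,
we find $b(c)$ by binary search among its ancestors. By (i), the ancestor at
depth $b(c)$ points to the group of $c$. We copy this pointer to the ancestors
of $c$ whose depths are in $A(b(c))$. This takes $O(\log H+u)=O(u)$ time, and it
also tells us the group of $c$.

When a new pivot causes a subtree of $D(v)$ to be replaced, we build the
ancestor arrays and ancestor sets of its cells, refresh all its vertices, and
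then announce all its cells. The other vertices keep their intervals and their
ancestors, so Property~\ref{prop:ptr} is preserved. The cost is $O(\tau)$ per
vertex of the subtree, or $O(\tau\log n)=O(B)$ amortized per pivot.

\head{Space Usage and Updates.}
Suppose that $x$ is inserted into or deleted from $L(v)$, and that its position
is known. We announce the cell of $x$ and thereby find its group $g$. Then we
update $AC(v)$ and the small set of $g$. This takes $O(u)$ time and preserves
Property~\ref{prop:ptr}. (If $x$ enters or leaves one of $C(v)$ and
$G(\parent(v))$ while it belongs to the other, only its entry changes.)

If $g$ now violates Property~\ref{prop:size}, we \emph{regroup}. Let $J=g$ if $g$
has $6B$ keys, and let $J$ be the union of $g$ and a neighbor if $g$ has $B$
keys. The interval $J$ holds between $2B$ and $7B$ keys. It becomes one new
group if it holds at most $4B$ keys, and otherwise it is halved at its median
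key. Each new group thus has between $2B$ and $4B$ keys. We proceed in the
following order.
\begin{enumerate}
\item If there is a new separator and it is not yet in $P(v)$, add it as a pivot.
\item Retire the old groups of $J$ and create the new ones.
\item For each of the at most four finite endpoints of these old and new groups,
refresh all vertices of $D(v)$ that contain it, and their children. Then
announce the cell of every key of $L(v)\cap J$.
\item The set $G(v)$ has lost at most one key and gained at most one. Apply these
changes, recursively and one at a time, to $L(v')$ for each child $v'$ of $v$,
finding the positions by searching.
\end{enumerate}

Step 3 restores the flags and Property~\ref{prop:ptr}. The root is refreshed,
because at least one of the endpoints is finite. Consider a vertex $z$ that
contains none of the endpoints. Its flag is still correct. If $z$ meets $J$, it
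lies inside one new group and is uncut. So if $z$ is cut, it is disjoint from
$J$, and the pointers of its children are still valid. The children of all other
vertices are refreshed, which proves (i). As for (ii), every non-empty cell in
$J$ is announced, and a cell $c$ outside $J$ keeps its group and hence the value
$b(c)$.

Suppose that the $M$ updates cause $R$ regroupings in all nodes together. Then
the sets $L(v)$ undergo at most $M+2dR$ updates. A group triggers a regrouping
at most once, and only after it has received at least $B$ updates. Hence
$BR\le M+2dR$ at all times. Since $B\ge4d$, we obtain
\[
 R\le 2M/B .
\]
The work can now be added up.
\begin{itemize}
\item The sets $L(v)$ undergo at most $2M$ updates, each of cost $O(u)$.
\item There are at most $2M/B$ regroupings. Apart from the pivots and the
recursive updates, each costs $O(Bu+H\tau+d\tau)=O(Bu)$.
\item By Lemma~\ref{lem:pivots} there are at most $4M/B$ pivots, each of
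amortized cost $O(B)$.
\end{itemize}
The total time is $O(Mu)$. Moreover $4M/B\le n/2$, which justifies the bounds
that we used for the search structures, the runs and the height $H$.

The data structure uses $O(1)$ words for each node of $T$, each key of a set
$L(v)$ and each retired group, and $O(d+\log n)$ words for each pivot. This is
$O(n+|T|)$ words in total.

Finally, we handle an arbitrary sequence of updates in phases. At the start of
a phase we let $n$ be the current total size of the catalogs. We reset the nodes
that were modified in the previous phase and insert all catalogs anew, reusing
the list entries of their elements. Each $C(v)$ is inserted in increasing order,
so one scan of $AC(v)$ supplies the positions. The phase then lasts for
$\lceil n/2\rceil$ updates. Thus $M\le2n$, the total size stays $\Theta(n)$
during the phase, and the cost of rebuilding is $O(u)$ per update of the
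previous phase. We have proved the following.

\begin{theorem}\label{theor:mcs}
Let $T$ be a rooted tree of maximal degree $\log^{O(1)}n$ whose nodes hold
catalogs of total size $n$. Let $u\ge\log\log n$ and
$q=\log(2+\log_u\log n)$. A deterministic data structure of size $O(n+|T|)$
answers multiple catalog searching queries in $O(t(n)+|\pi|q)$ worst-case time.
Given a pointer to $\spred(x,AC(v))$, it inserts $x$ into $C(v)$ or deletes $x$
from $C(v)$ in $O(u)$ amortized time.
\end{theorem}

For $u=\log^{\eps}n$ with a constant $\eps>0$, the query time is
$O(t(n)+|\pi|)$. For $u=\log\log n$, it is $O(t(n)+|\pi|\log\log\log n)$.

\subsection{Multiple Catalog Reporting}
A reporting query consists of keys $x_1\le x_2$ and a path $\pi$ from a node to
any of its ancestors. It asks for the elements of $C(v)\cap[x_1,x_2]$ for all
$v\in\pi$. Our two operations also give Theorem~2 of~\cite{N10}.

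\begin{theorem}
Under the assumptions of Theorem~\ref{theor:mcs}, and with the same space and
update time, a reporting query with $k$ elements in its answer takes
$O(t(n)+|\pi|q+k)$ time.
\end{theorem}
\begin{proof}
Put $L(v)=C(v)$ and omit Step 4 of regrouping. Lemmas~\ref{lem:climb}
and~\ref{lem:probe} and the analysis of updates remain true. We find the cell of
$x_2$ in every $v\in\pi$ by one search and Lemma~\ref{lem:climb}, and apply
Lemma~\ref{lem:probe} to $[x_1,x_2]$ in each of these nodes. If it returns a group
$g$, let $y$ be the larger of $x_1$ and the left end of $g$, so that
$y\in g\cap[x_1,x_2]$. We list the keys of $C(v)$ in both directions from $y$
until we leave $[x_1,x_2]$. By Property~\ref{prop:size}, the next key is always in
the small set of the current group or of its neighbor, so each key costs $O(1)$
time.
\end{proof}

\end{document}
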